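# Hölder estimates for advection fractional-diffusion equations by doubling an increment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Silvestre's Hölder estimate for $u_t+b\cdot\nabla u+(-\Delta)^su=f$, for all $s\in(0,1)$ at once. It applies the maximum principle twice. The smoothing comes from two facts: an increment of step $2h$ is the sum of two increments of step $h$, and $2^\alpha<2$. The Hölder exponent is explicit. We also show that the time weight in the original statement is incorrect for $s<1/2$, and we prove the estimate with the optimal weight. A variant of the argument gives the local estimate for viscosity solutions with measurable kernels.

## 1. Introduction

Let $0<s<1$, and write
$$
Lw(x)=(-\Delta)^sw(x)=c_{n,s}\,\mathrm{p.v.}\!\int_{\mathbb R^n}\frac{w(x)-w(z)}{|x-z|^{n+2s}}\,dz,
\qquad P=\partial_t+b\cdot\nabla+L .
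$$
Throughout, $\|\cdot\|$ is the supremum norm. The drift $b$ is bounded, and if $s<1/2$ it is also $C^{1-2s}$ in $x$, uniformly in $t$. Put
$$
A=2\|b\|\quad\text{if } s\ge\tfrac12,\qquad A=\sup_t\,[b(\cdot,t)]_{C^{1-2s}}\quad\text{if } s<\tfrac12 .
$$
In both cases,
$$
|b(x,t)-b(y,t)|\le A|x-y|^{1-2s}\qquad\text{for }0<|x-y|\le1. \tag{1}
$$

The main theorem of Silvestre [S, Theorem 1.1] says that a bounded solution of $Pu=f$ on $\mathbb R^n\times[0,1]$, with $f$ bounded, is Hölder continuous for $t>0$. The estimate stated there is
$$
|u(x,t)-u(y,r)|\le C\,\frac{|x-y|^\alpha+|t-r|^{\alpha/(2s)}}{t^{\alpha/(2s)}}\,\big(\|u\|+\|f\|\big) \tag{S}
$$
for $x,y\in B_{1/2}$ and $0\le r\le t\le 1$. The constants $C$ and $\alpha>0$ depend on $n$, $s$ and the norm of $b$. No smallness or divergence condition is imposed on $b$.

As in [S], we first treat classical solutions. We need only that $u$ is bounded, that it is continuous for $t>0$, and that $u_t$, $\nabla u$ and $Lu$ exist and satisfy the equation at every point with $t>0$. Viscosity solutions are treated in Section 4.

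### Known proofs

The proof in [S] builds on the case $s=1/2$ in [S0]. It has four parts:

- a measure-to-pointwise estimate, using a barrier driven by an ODE;
- an oscillation lemma with control of the tails;
- for $s<1/2$, a change of variables along the flow;
- an induction over scales.

Chang-Lara and Dávila [CD] treat more general kernels for $s\ge1/2$. For divergence-free drifts there are proofs by De Giorgi's method [CaV, CW] and by duality [KN].

The shortest known routes to estimates of this kind compare the solution at two points. Each rests on a lower bound for the dissipation at an extremal pair.

- The Ishii–Lions method [IL], in the nonlocal form of [BCI, BCCI], obtains this bound by a second-order expansion on a cone of jumps. It is noted in [BCCI, §3.1] that this gives a small exponent in the critical case. These papers require continuity of the kernel in $x$.
- The modulus of continuity method [KNV] obtains it by reflection and reduction to a one-dimensional integral.
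- The finite-difference method for the critical quasi-geostrophic equation [CTV, CCV] (see also [C]) uses the nonlinear lower bounds of [CoV]. To start from bounded data, [CCV] adds a time-dependent regularisation of the step.

We take these methods as the benchmark for simplicity, although we know of no place where the full theorem is derived from them.

### Results

**Theorem 1.** *There are $\kappa\in(0,s/2]$ and $C$, depending only on $n$ and $s$, with the following property. Let $\alpha=\kappa/(1+A)$, and let $u$ be a bounded classical solution of $Pu=f$. Then for all $x,y\in\mathbb R^n$ and $0\le r\le t\le1$ with $t>0$,*
$$
|u(x,t)-u(y,r)|\le C\left(\frac{|x-y|+(t-r)^{1/(2s)}+\|b\|(t-r)}{t^{1/(2s)}}\right)^{\alpha}\big(\|u\|+\|f\|\big). \tag{2}
$$

**Corollary 2.**

1. *For $s\ge1/2$, estimate (S) holds as stated.*
2. *For $s<1/2$, estimate (S) holds as stated when $r=t$. For general $r\le t$ it holds with the denominator $t^{\alpha/(2s)}$ replaced by $t^{\alpha/(2s)^2}$.*
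3. *For $s<1/2$, no smaller power of $t$ is possible, whatever $\alpha>0$ is chosen, even when $b$ is constant and $f=0$.*

Thus (S) is false as stated for $s<1/2$, and Theorem 1 departs from it only where it must. The correction concerns only the blow-up of the constant as $t\to0$. The original weight is correct along flow lines (Remark 3), which is the frame used in the proof in [S].

### What is new

Section 2 is the entire proof of Theorem 1, and it quotes no result. It uses none of the four parts of the proof in [S]. Compared with the two-point methods, it makes two simplifications.

- The dissipation bound becomes one telescoping identity, integrated over a ball. No singular integral of a modulus of continuity has to be estimated.
- Working with $tu$ instead of $u$ lets us use the fixed modulus $N|h|^\alpha$, although the initial data are only bounded.

Doubling the variables is classical [IL], and so is deducing time regularity from space regularity with a barrier [G]. The telescoping identity is an analytic counterpart of the refined basic coupling of Luo and Wang [LW], in which a jump merges two particles, doubles their distance, or preserves it. Gaining from the gap between a solution and a function touching it is also the key idea of [S0, S].

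The contributions here are the resulting short proof, the sharp correction of (S), and a two-point argument that needs no continuity of the kernel (Section 4).

## 2. Proof of Theorem 1

Set
$$
\kappa=\min\big\{s/2,\ 4^{-n-s-1}c_{n,s}|B_1|\big\},\qquad \chi(x)=(1+|x|^2)^{s/2}.
$$
The Hessian of $\chi$ is bounded, and $|\chi(x+z)-\chi(x)|\le|z|^s$. Hence $L\chi$ is bounded. We will use
$$
|x|^\alpha\le\chi(x),\qquad |\nabla\chi|\le1,\qquad |L\chi|\le C_0=C_0(n,s).
$$

Normalise $\|u\|+\|f\|=1$ and let $v=tu$. Then $v$ is continuous up to $t=0$, and
$$
|v|\le t,\qquad |Pv|=|u+tf|\le1 .
$$
Fix $T\in(0,1]$, which will be the later time in (2). Put
$$
\ell=T^{1/(2s)},\qquad N=3\kappa^{-1}T\ell^{-\alpha}.
$$

### Step 1: regularity in space

We claim that
$$
|v(x,t)-v(y,t)|\le N|x-y|^\alpha\qquad\text{for } x,y\in\mathbb R^n,\ 0\le t\le T. \tag{3}
$$
Suppose not. Then for all small $\varepsilon>0$ the function
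$$
\Phi(x,y,t)=v(x,t)-v(y,t)-N|x-y|^\alpha-\varepsilon\chi(x)
$$
has a positive supremum $M$ on $\mathbb R^{2n}\times[0,T]$. Since $\Phi\to-\infty$ at infinity, $M$ is attained at some point $(x,y,t)$.

Let $h=y-x$. Since $M>0$, we have $t>0$, $h\ne0$ and $N|h|^\alpha<2T$. Hence $|h|<\ell\le1$, and
$$
E:=N|h|^{\alpha-2s}\ge N\ell^{\alpha-2s}=3/\kappa .
$$
For the rest of this step, $t$ is fixed and omitted from the notation.

*Transport.* At the maximum,
$$
v_t(x)\ge v_t(y),\qquad \nabla v(y)=p,\qquad \nabla v(x)=p+\varepsilon\nabla\chi(x),
$$
where $p=\alpha N|h|^{\alpha-2}(x-y)$. By (1) and $\alpha A\le\kappa$,
$$
(v_t+b\cdot\nabla v)(x)-(v_t+b\cdot\nabla v)(y)\ge-\kappa E-\varepsilon\|b\|. \tag{4}
$$

*Diffusion.* The function $g(z)=M-\Phi(z,z+h)$ is nonnegative and vanishes at $x$. Adding two consecutive increments gives
$$
\Phi(z,z+h)+\Phi(z+h,z+2h)=\Phi(z,z+2h)-(2-2^\alpha)N|h|^\alpha-\varepsilon\chi(z+h).
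$$
Since $\Phi(z,z+2h)\le M$ and $\alpha\le 1/2$, it follows that
$$
g(z)+g(z+h)\ge\tfrac12N|h|^\alpha\qquad\text{for every }z .
$$
The balls $D=B_{|h|/2}(x)$ and $D+h$ are disjoint and lie in $B_{2|h|}(x)$. Therefore
$$
-Lg(x)=c_{n,s}\int\frac{g(z)\,dz}{|z-x|^{n+2s}}
\ge\frac{c_{n,s}}{(2|h|)^{n+2s}}\int_D\big(g(z)+g(z+h)\big)\,dz\ge2\kappa E .
$$
By the definition of $g$, the left side equals $Lv(x)-Lv(y)-\varepsilon L\chi(x)$. So
$$
Lv(x)-Lv(y)\ge2\kappa E-\varepsilon C_0. \tag{5}
$$

Adding (4) and (5) gives
$$
2\ge Pv(x)-Pv(y)\ge\kappa E-\varepsilon(\|b\|+C_0)\ge3-\varepsilon(\|b\|+C_0).
$$
This is false for small $\varepsilon$, which proves (3).

### Step 2: regularity in time

Dividing (3) by $T$ gives (2) for $r=t=T$. Now fix $x,y$ and $0\le r<T$, and set
$$
\tau=T-r,\qquad \rho=|x-y|+\tau^{1/(2s)}+\|b\|\tau,\qquad
\psi(z)=N\rho^\alpha\chi\Big(\frac{z-y}{\rho}\Big).
$$
Then $\psi(z)\ge N|z-y|^\alpha$, $\psi(x)\le2N\rho^\alpha$, and
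$$
|P\psi|\le N\rho^\alpha\big(\|b\|\rho^{-1}+C_0\rho^{-2s}\big)\le(1+C_0)N\rho^\alpha/\tau=:K .
$$

The function $w=v-\psi-(K+2)(t-r)$ satisfies $Pw\le-1$ and attains its maximum over $\mathbb R^n\times[r,T]$. At a maximum with $t>r$ we would have $w_t\ge0$, $\nabla w=0$ and $Lw\ge0$, hence $Pw\ge 0$. So the maximum occurs at $t=r$, where $w\le v(y,r)$ by (3).

Thus $w(x,T)\le v(y,r)$. Applying the same argument to $-v$, we obtain
$$
|v(x,T)-v(y,r)|\le(3+C_0)N\rho^\alpha+2\tau .
$$
Since $T\big(u(x,T)-u(y,r)\big)=v(x,T)-v(y,r)-\tau u(y,r)$, this gives
$$
|u(x,T)-u(y,r)|\le\frac{3(3+C_0)}{\kappa}\Big(\frac\rho\ell\Big)^\alpha+\frac{3\tau}{T}.
$$
Finally, $\tau/T\le(\tau/T)^{\alpha/(2s)}\le(\rho/\ell)^\alpha$. This proves (2). ∎

## 3. The time weight

**Proof of Corollary 2.** Write $\tau=t-r\le1$.

*Part 1.* If $s\ge1/2$, then $\tau\le\tau^{1/(2s)}$, so (2) implies (S).

*Part 2.* For $r=t$, (2) is (S). In general put $\beta=2s\alpha<\alpha$. For $|x-y|\le1$,
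$$
\big(|x-y|+\tau^{1/(2s)}+\|b\|\tau\big)^\alpha\le|x-y|^\beta+(1+\|b\|)\,\tau^{\beta/(2s)} .
$$
Also $t^{\alpha/(2s)}=t^{\beta/(2s)^2}$. So (2) gives the claim with exponent $\beta$.

*Part 3.* Take $b=e_1$, $f=0$, and for large $k$ let
$$
u(x,t)=e^{-k^{2s}t}\sin\big(k(x_1-t)\big).
$$
This is a smooth solution with $\|u\|=1$. Choose $t=k^{-2s}$, $r=t-1/k>0$ and $x=y=te_1\in B_{1/2}$. Then $u(x,t)=0$ and $u(x,r)\ge e^{-1}\sin1$. Estimate (S) with denominator $t^q$ would give
$$
e^{-1}\sin 1\le C\,k^{\,2sq-\alpha/(2s)}
$$
for all large $k$. This forces $q\ge\alpha/(2s)^2$. ∎

**Remark 3 (the original weight holds along the flow).** Let $s<1/2$, and let $\gamma$ satisfy $\gamma'(t)=b(\gamma(t),t)$ on $[r,T]$. Then
$$
|u(x,T)-u(\gamma(r),r)|\le C(1+A)\,\frac{|x-\gamma(T)|^\alpha+(T-r)^{\alpha/(2s)}}{T^{\alpha/(2s)}}\big(\|u\|+\|f\|\big).
$$
To see this, repeat Step 2 with
$$
y=\gamma(r),\qquad \rho=|x-\gamma(T)|+\tau^{1/(2s)},\qquad \psi(z,t)=N\rho^\alpha\chi\Big(\frac{z-\gamma(t)}\rho\Big).
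$$
Since $|\zeta|^{1-2s}|\nabla\chi(\zeta)|\le1$ for all $\zeta$,
$$
|\psi_t+b\cdot\nabla\psi|=\big|\big(b(z,t)-b(\gamma(t),t)\big)\cdot\nabla\psi\big|\le AN\rho^{\alpha-2s}.
$$
So we may take $K=(A+C_0)N\rho^\alpha/\tau$, and the rest is unchanged.

**Remark 4 (vanishing viscosity).** Add $-\nu\Delta$ to $P$, as in [S, §5.2], and let $u$ be $C^2$ in $x$. In Step 1 we have $\Delta g(x)\ge0$, so the new term contributes at least $-\varepsilon\nu\|\Delta\chi\|$, and (3) still holds. In Step 2, add $\sqrt{\nu\tau}$ to $\rho$ and $\|\Delta\chi\|$ to $C_0$. This gives (2) with $\sqrt{\nu(t-r)}$ added to the numerator, and with constants independent of $\nu$.

## 4. The local estimate for viscosity solutions and measurable kernels

This section is not needed for Theorem 1. It proves the local estimate [S, Theorem 4.1] in the generality outlined in [S, §§5.1, 5.3]. Step 1 used translation invariance of $L$. Here we move the two points separately instead, as in the basic coupling described in [LW, §2.1].

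Let $Q=B_1\times(-1,0]$ and $0<\lambda\le\Lambda$. The drift need only be defined on $Q$. If $s<1/2$, we assume it is continuous, as in [S]. Call an operator $\mathcal P=\partial_t+\xi\cdot\nabla+L_k$ *admissible at* $(x,t)$ if:

- $L_kw(x)=\mathrm{p.v.}\int\big(w(x)-w(x+z)\big)k(z)|z|^{-n-2s}dz$, where $k$ is even and measurable and $\lambda\le k\le\Lambda$;
- $\xi=b(x,t)$ if $s<1/2$, and $|\xi|\le\|b\|$ if $s\ge1/2$.

Let $u$ be a bounded Borel function on $\mathbb R^n\times[-1,0]$ that is continuous in $Q$, and let $F\ge0$. Suppose a smooth $\varphi$ touches $u$ from above at $(x,t)$ in a cylinder $B_\eta(x)\times(t-\eta,t]\subset Q$. Let $w$ equal $\varphi$ in that cylinder and $u$ elsewhere. We call $u$ an *$F$-subsolution* if, in every such situation, $\mathcal Pw(x,t)\le F$ for some admissible $\mathcal P$.

Requiring both $u$ and $-u$ to be $F$-subsolutions is the pair of extremal inequalities in [S, §5.3]. This holds with $F=\|f\|$ for classical or viscosity solutions of $Pu=f$ in $Q$. It also allows kernels that depend on $(x,t)$ with no continuity at all.

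**Theorem 5.** *If $u$ and $-u$ are $F$-subsolutions, then*
$$
|u(x,t)-u(0,0)|\le C\big(|x|^\beta+|t|^{\beta/(2s)}\big)\big(\|u\|+F\big)\qquad\text{on }\mathbb R^n\times[-1,0],
$$
*where $\beta>0$ and $C$ depend only on $n,s,\lambda,\Lambda,A$ and $\|b\|$.*

**Proof.** Normalise $\|u\|+F=1$. We will choose $\alpha\in(0,s]$ small and then $N\ge16$ large. The constants $c_1,C_1,C_2,C_3$ below depend on neither choice.

For $d>0$, concavity gives $|z|^\alpha\le d^\alpha+\frac\alpha s d^{\alpha-s}(|z|^s-d^s)$, with equality when $|z|=d$. By scaling, $\big|(L_k|\cdot|^s)(e)\big|\le Cd^{-s}$ when $|e|=d$. Hence
$$
(L_k|\cdot|^\alpha)(e)\ge-C_1\alpha\,d^{\alpha-2s}\qquad\text{for }|e|=d. \tag{6}
$$

*Space.* We claim that
$$
|u(0,t_0)-u(y_0,t_0)|\le N|y_0|^\alpha\qquad\text{for } y_0\in\mathbb R^n,\ -\tfrac12\le t_0\le0. \tag{7}
$$
Suppose not. Changing the sign of $u$ if necessary, we have $m:=u(0,t_0)-u(y_0,t_0)-N|y_0|^\alpha>0$.

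Let $\theta\ge0$ be a translate of a fixed smooth function, with $\theta(0,t_0)=0$ and $\theta=2$ where $|x|+|t-t_0|\ge1/4$. Then $|\mathcal P\theta|\le C_2$ for every admissible $\mathcal P$. For $j\ge128$ define, on $\mathbb R^{2n}\times[-1,0]^2$,
$$
\Phi(x,y,t,r)=u(x,t)-u(y,r)-N|x-y|^\alpha-\theta(x,t)-j(t-r)^2 .
$$
Where $\Phi>0$, both $(x,t)$ and $(y,r)$ lie in the compact set $\overline B_{1/2}\times[-7/8,0]$, and $|x-y|<1/8$. So $M=\sup\Phi\ge m$ is attained at some $(x,y,t,r)$. Put $d=|x-y|$.

As $j\to\infty$ we have $|t-r|\to0$, while $u(x,t)-u(y,r)\ge m$. By uniform continuity, $d$ stays bounded away from zero for large $j$. Using the continuity of $b$ when $s<1/2$, we can therefore fix $j$ so large that any drifts $\xi_1,\xi_2$ admissible at $(x,t)$ and $(y,r)$ satisfy
$$
|\xi_1-\xi_2|\le(A+1)d^{1-2s}. \tag{8}
$$
Put $E=Nd^{\alpha-2s}\ge N$.

The functions
$$
\begin{aligned}
\varphi_1(z,\sigma)&=u(y,r)+M+N|z-y|^\alpha+\theta(z,\sigma)+j(\sigma-r)^2,\\
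\varphi_2(z,\sigma)&=u(x,t)-M-N|x-z|^\alpha-\theta(x,t)-j(t-\sigma)^2
\end{aligned}
$$
touch $u$ globally, from above at $(x,t)$ and from below at $(y,r)$ respectively. The gaps $g_1=(\varphi_1-u)(\cdot,t)$ and $g_2=(u-\varphi_2)(\cdot,r)$ are nonnegative, and
$$
g_1(z)+g_2(z)=\big(M-\Phi(z,z,t,r)\big)+N\big(|z-x|^\alpha+|z-y|^\alpha-d^\alpha\big).
$$
On the annulus $D=\{2d<|z-x|<3d\}$ we have $d<|z-y|<4d$. Hence $g_1+g_2\ge Nd^\alpha$ on $D$.

Apply the two viscosity inequalities with a small $\eta<d$ and subtract. The gaps contribute nonnegative integrals, of which we keep only the part over $D$. For some admissible $\mathcal P_1,\mathcal P_2$ this gives
$$
2\ge\mathcal P_1\varphi_1(x,t)-\mathcal P_2\varphi_2(y,r)+\frac{\lambda}{(4d)^{n+2s}}\int_D(g_1+g_2)\,dz .
$$
The last term is at least $c_1E$, with $c_1=c_1(n,s,\lambda)>0$. In the first two terms, the time derivatives $2j(t-r)$ cancel. By (6) and (8),
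$$
2+C_2\ge\big(c_1-\alpha(A+1+2C_1)\big)E .
$$
Choose $\alpha$ so that the bracket is at least $c_1/2$, and then take $N>2(2+C_2)/c_1$. Since $E\ge N$, we have a contradiction. This proves (7).

*Time.* Fix $r\in[-1/2,0)$, and put $\rho=|r|^{1/2}$ and $\psi(z)=N\rho^\alpha\chi(z/\rho)$. For every admissible $\mathcal P$ we have $|\mathcal P\psi|\le K:=C_3N\rho^{\alpha-2}$. We claim that
$$
u-\psi-(K+2)(t-r)\le u(0,r)\qquad\text{on }\mathbb R^n\times[r,0].
$$
Since $\psi(z)\ge N|z|^\alpha$, this holds at $t=r$ by (7), and for $|z|\ge1/2$ because $N\ge16$. If it failed, the left side would attain its maximum in $B_{1/2}\times(r,0]$. At that point, $\varphi=\psi+(K+2)t+\text{const}$ touches $u$ from above, globally in space. The subsolution property then gives $1\ge\mathcal P\varphi\ge2$, which is absurd.

Evaluating the claim at $(0,0)$, and doing the same for $-u$, gives $|u(0,0)-u(0,r)|\le C|r|^{\alpha/2}$. Together with (7),
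$$
|u(x,r)-u(0,0)|\le C\big(|x|^\alpha+|r|^{\alpha/2}\big)\qquad\text{for }-\tfrac12\le r\le0 .
$$
Since $|u|\le1$, the theorem follows with $\beta=s\alpha$. ∎

## References

[BCCI] G. Barles, E. Chasseigne, A. Ciomaga, C. Imbert, *Lipschitz regularity of solutions for mixed integro-differential equations*, J. Differential Equations 252 (2012); arXiv:1107.3228.

[BCI] G. Barles, E. Chasseigne, C. Imbert, *Hölder continuity of solutions of second-order non-linear elliptic integro-differential equations*, J. Eur. Math. Soc. 13 (2011); arXiv:1009.0685.

[C] M. Caselli, *Global regularity of critical SQG via a pointwise Leibniz commutator formula*, arXiv:2608.24375.

[CaV] L. Caffarelli, A. Vasseur, *Drift diffusion equations with fractional diffusion and the quasi-geostrophic equation*, Ann. of Math. 171 (2010).

[CCV] P. Constantin, M. Coti Zelati, V. Vicol, *Uniformly attracting limit sets for the critically dissipative SQG equation*, Nonlinearity 29 (2016); arXiv:1506.06375.

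[CD] H. Chang-Lara, G. Dávila, *Hölder estimates for non-local parabolic equations with critical drift*, J. Differential Equations 260 (2016); arXiv:1408.0676.

[CoV] P. Constantin, V. Vicol, *Nonlinear maximum principles for dissipative linear nonlocal operators and applications*, Geom. Funct. Anal. 22 (2012).

[CTV] P. Constantin, A. Tarfulea, V. Vicol, *Long time dynamics of forced critical SQG*, Comm. Math. Phys. 335 (2015); arXiv:1308.0640.

[CW] P. Constantin, J. Wu, *Hölder continuity of solutions of supercritical dissipative hydrodynamic transport equations*, Ann. Inst. H. Poincaré Anal. Non Linéaire 26 (2009).

[G] B. H. Gilding, *Hölder continuity of solutions of parabolic equations*, J. London Math. Soc. (2) 13 (1976).

[IL] H. Ishii, P.-L. Lions, *Viscosity solutions of fully nonlinear second-order elliptic partial differential equations*, J. Differential Equations 83 (1990).

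[KN] A. Kiselev, F. Nazarov, *Variation on a theme of Caffarelli and Vasseur*, J. Math. Sci. 166 (2010).

[KNV] A. Kiselev, F. Nazarov, A. Volberg, *Global well-posedness for the critical 2D dissipative quasi-geostrophic equation*, Invent. Math. 167 (2007).

[LW] D. Luo, J. Wang, *Refined basic couplings and Wasserstein-type distances for SDEs with Lévy noises*, Stochastic Process. Appl. 129 (2019); arXiv:1604.07206.

[S] L. Silvestre, *Hölder estimates for advection fractional-diffusion equations*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 11 (2012), 843–855. Statements and numbering are quoted from arXiv:1009.5723.

[S0] L. Silvestre, *On the differentiability of the solution to the Hamilton–Jacobi equation with critical fractional diffusion*, Adv. Math. 226 (2011).
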